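\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gm}{{\mathbb{G}_m}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\us}{\underline{s}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\cancel}{\operatorname{cancel}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
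\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}

\begin{document}

\title{Dwork families and the Beta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casta\~no Dom\'inguez described the invariant Gauss-Manin cohomology of a Dwork family in terms of hypergeometric, Kummer and constant $\cD$-modules. We give a short algebraic proof of his theorem, including both exact sequences in degree zero. We realize the $\cD$-module of a hyperplane in a torus as a module of rational functions, which is locally either free or a maximal ideal, and restrict it to a line.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. For a tuple $a=(a_0,\ldots,a_n)$ we write $|a|=\sum a_i$ and, when its entries are integers, $x^a=\prod x_i^{a_i}$. Choose $n\geq1$ and $w\in\ZZ_{>0}^{n+1}$ with $\gcd(w_0,\ldots,w_n)=1$, and put $d=|w|$. The Dwork family of weight $w$ is the smooth hypersurface
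$$X=\left\{x_0^d+\ldots+x_n^d=\lambda x^w\right\}\subset\PP^n\times\AA^1,$$
with its projection $p:X\ra\AA^1$ to the $\lambda$-line. The finite group $G=\{\zeta\in\mu_d^{n+1}:\zeta^w=1\}/\mu_d$, where $\mu_d$ is embedded diagonally, acts on the fibers of $p$ by rescaling the coordinates. The subject of this paper is the invariant part $(p_+\cO_X)^G$ of the Gauss-Manin complex.

\subsection{Earlier work}

These families go back to Dwork's deformation theory of zeta functions \cite{Dw}. Katz \cite{KaAnother} expressed their cohomology through hypergeometric objects, $\ell$-adically and also over the complex numbers by transcendental means. Kloosterman \cite{Kl} treated the $p$-adic case, and Rojas-Le\'on and Wan \cite{RW} computed the $\ell$-adic cohomology of the affine quotient family for $w=(1,\ldots,1)$.

The algebraic result that concerns us is due to Casta\~no Dom\'inguez \cite{CD}. It covers every degree and the singular fiber, and it locates the constant and Kummer factors. Its proof is an induction that passes from dimensions $n-1$ and $n-2$ to dimension $n$. It relies on a computation of Douai and Sabbah \cite{DS}, on the semisimplicity of pure Hodge modules, on the cohomology and Jacobian syzygies of hyperplane arrangements, on the classification of irreducible modules of Euler characteristic $-1$, and on a separate study of exponents.

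There are other approaches to the irreducible hypergeometric constituent, over the complex numbers and away from the singular fibers. Corti and Golyshev \cite{CG}, for well-formed weights, and Abdelraouf and Gugiatti \cite[Thm.~4.1]{AG} identify it with a weight-graded piece of the cohomology of the quotient family. Negishi \cite{Ne} obtains all the eigenspaces of the primitive cohomology from GKZ systems, Fourier transformation and a rank estimate. For the complete statement, Theorem~\ref{main} below, we know of no proof other than that of \cite{CD}.

\subsection{Conventions on $\cD$-modules}\label{conventions}

We write $f_+$ for direct images, $f^+$ for inverse images (needed only for \'etale $f$), and $H^i$ for the cohomology modules of a complex. On an affine variety a module is identified with its global sections. Throughout, $j:\gm\hra\AA^1$ is the inclusion. We use the following textbook facts, whose algebraic proofs are valid over $\kk$.
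\begin{enumerate}[(a)]
\item Direct images compose, commute with \'etale base change and preserve regular holonomicity. For a smooth morphism they are computed by the relative de Rham complex, shifted by the relative dimension. In particular, the $H^if_+\cO$ are $\cO$-coherent if $f$ is smooth and proper (\cite[\S1.5, Thms.~1.7.3, 6.1.5]{HTT}).
\item If $\kappa:V\hra V'$ is the inclusion of a smooth hypersurface in a smooth variety, then $\kappa_+\cO_V\cong\bR\Gamma_V\cO_{V'}[1]$. If $z_0,\ldots,z_n$ are coordinates on $V'$ and $V=\{z_0=0\}$, this module is $\cD_{V'}/\cD_{V'}(z_0,\partial_{z_1},\ldots,\partial_{z_n})$. It is irreducible when $V$ is connected, by Kashiwara's equivalence (\cite[\S\S1.6, 1.7]{HTT}).
\item The middle extension $j_{!+}N$ of a holonomic $\cD_\gm$-module $N$ is its only holonomic extension to $\AA^1$ having no nonzero submodule or quotient supported at the origin (\cite[\S2.9]{KaESDE}).
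\end{enumerate}

A module is called \emph{constant} if it has a finite filtration whose graded pieces are isomorphic to $\cO$. Fourier transformation $\FT$ is an exact autoequivalence of the category of holonomic $\cD_{\AA^1}$-modules, and it exchanges the constant modules with those supported at the origin.

\begin{defi}[{\cite[Def.~1.1]{CD}}]
The \emph{nonconstant part} of a holonomic $\cD_{\AA^1}$-module $L$ is $\NC L=\FT^{-1}j_{!+}j^+\FT L$.
\end{defi}

\begin{nota}\label{NC}
Suppose that $L'\subset L''\subset L$, that $L'$ and $L/L''$ are constant, and that $L''/L'$ has no nonzero constant submodule or quotient. Then $\NC L\cong L''/L'$. Indeed, $\FT(L''/L')$ is an extension of $j^+\FT L$, and it is the middle one by (c).
\end{nota}

\begin{defi}
Let $t$ be the coordinate of $\gm$, and put $\cD=\cD_\gm$ and $D=t\partial_t$. For $\alpha,\alpha_i,\beta_i\in\kk$ and $\gamma\in\kk^*$, the \emph{Kummer} and \emph{hypergeometric} modules are
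$$\cK_\alpha=\cD/\cD(D-\alpha),\qquad
\cH_\gamma(\alpha_i;\beta_i)=\cD\Big/\cD\Big(\gamma\prod_{i=1}^r(D-\alpha_i)-t\prod_{i=1}^r(D-\beta_i)\Big).$$
\end{defi}

\subsection{Statements and outline}

Given two lists of elements of $\kk$, the operation $\cancel$ deletes pairs of entries that are congruent modulo $\ZZ$, one from each list, until no such pair is left. Put $\gamma_w=d^{-d}\prod w_i^{w_i}$ and
$$\cH_w=\cH_{\gamma_w}\left(\cancel\left(\frac1{w_0},\ldots,\frac{w_0}{w_0},\ldots,\frac1{w_n},\ldots,\frac{w_n}{w_n};\frac1d,\ldots,\frac dd\right)\right).$$
Let $\iota:\gm\ra\gm$ be the map $\lambda\mapsto t=\lambda^{-d}$. The first result is \cite[Thm.~1.4]{CD}.

\begin{teo}\label{projective}
The module $H^i(p_+\cO_X)^G$ is constant for $i\neq0$, and
$$\NC H^0(p_+\cO_X)^G\cong j_{!+}\iota^+\cH_w.$$
\end{teo}

It follows from a finer statement about the affine quotient family. On the torus $T=\Spec\kk[x_0^{\pm1},\ldots,x_n^{\pm1}]$ consider the functions $\ell=x_0+\ldots+x_n:T\ra\AA^1$ and $f=x^w:T\ra\gm$, and set
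$$Y=\{f=1\},\qquad \bar K=(\ell|_Y)_+\cO_Y,\qquad Z=\{\ell=1\},\qquad K=(f|_Z)_+\cO_Z.$$
Eliminating $x_0$, one recognizes in $\bar K$ and $K$ the complexes $\bar K_n$ and $K_n$ of \cite{CD}. Finally, let
$$C=\left\{\alpha\in\QQ\,:\,0<\alpha<1,\ d\alpha\in\ZZ,\ w_i\alpha\in\ZZ\text{ for some }i\right\}.$$
The main result is \cite[Thm.~1.5]{CD}.

\begin{teo}\label{main}
The complex $K$ is regular holonomic, and $j^+\bar K\cong\iota^+K$. Its cohomology vanishes outside the degrees $-(n-1),\ldots,0$, and
$$H^iK\cong\cO_\gm^{\binom n{i+n-1}}\quad\text{for }-(n-1)\leq i\leq-1.$$
The module $\cH_w$ is irreducible, and there are exact sequences
$$0\lra\cG\lra H^0K\lra\cO_\gm^n\lra0,\qquad
0\lra\cH_w\lra\cG\lra\bigoplus_{\alpha\in C}\cK_\alpha\lra0.$$
\end{teo}

Our proof is suggested by Dirichlet's integral: the Mellin transform of the simplex in the hyperplane $Z$ is the Beta function $\prod\Gamma(s_i)/\Gamma(\sum s_i)$. Accordingly, the $\cD_T$-module of $Z$ is spanned over $R=\kk[s_0,\ldots,s_n]$ by the integer translates of that function. Counting zeros and poles shows that this $R$-module is locally free off the lattice $\ZZ^{n+1}$, and is isomorphic to the maximal ideal at each lattice point. The complex $K$ is its derived restriction to the line $\kk w$, and Theorem~\ref{main} can be read off from the two local models. There is no induction on $n$, and none of the inputs of \cite{CD} listed above is needed. The proof also decides when the two sequences split (Remark~\ref{splitting}).

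Several ingredients are borrowed. The algebraic Mellin transform, and the description of hypergeometric modules on a torus by products of Gamma factors, are due to Loeser and Sabbah \cite{LS1,LS2}. Koszul complexes of Euler operators are a familiar way to compute direct images under monomial maps (see \cite{SW}). The geometric reductions of Section~\ref{setting} follow \cite[\S3]{CD}, except that we remove the whole toric boundary before taking the quotient by $G$. What we add is the local computation of Proposition~\ref{local} and the deduction of Theorem~\ref{main} from it.

Section~\ref{hyper} gives criteria for recognizing Kummer and hypergeometric modules. Section~\ref{setting} relates $X$, $Y$ and $Z$. Section~\ref{beta} contains the local computation, and Section~\ref{proofs} proves the two theorems.

\section{Kummer and hypergeometric $\cD$-modules}\label{hyper}

Put $s=-t\partial_t$. Then $\cD=\bigoplus_{m\in\ZZ}\kk[s]t^m$, with $t\,g(s)=g(s+1)\,t$. We regard every $\cD$-module $N$ as a $\kk[s]$-module, and the word \emph{torsion} always refers to this structure. For $z\in\kk$, we write $\kk[s]_z$ and $N_z$ for the localizations at the prime ideal $(s-z)$. They should not be confused with stalks on $\gm$.

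\begin{lema}\label{kummer}
Let $N$ be a $\cD$-module such that, for every $z\in\kk$, the localization $N_z$ is killed by $s-z$ and has finite dimension $r(z)$. Then $r$ is $\ZZ$-periodic and $N\cong\bigoplus_{\alpha\in\kk/\ZZ}\cK_\alpha^{r(-\alpha)}$.
\end{lema}
\begin{proof}
The module $N$ is torsion, so it is the direct sum of its primary components $N_z$. By assumption these are the eigenspaces of $s$, and $t$ maps $N_z$ bijectively onto $N_{z-1}$. On the other hand, the classes of the $t^m$ form a basis of $\cK_\alpha$, with eigenvalues $-\alpha-m$. Choosing a basis of $N_{-\alpha}$ for one $\alpha$ in each class modulo $\ZZ$ therefore gives the isomorphism.
\end{proof}

For $m\in\ZZ$, let $(s)_m\in\kk(s)$ be the Pochhammer symbol, determined by $(s)_0=1$ and $(s)_{m+1}=(s+m)(s)_m$. It satisfies
\begin{equation}\label{cocycle}
(s)_{m+m'}=(s)_m\,(s+m)_{m'}.
\end{equation}
The next lemma is a form of \cite[Prop.~3.2]{KaESDE}. We include a proof for completeness.

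\begin{lema}\label{hyp}
Let $N=\cD v$ be a nonzero torsion-free module in which
$$\prod_{i=1}^r(s+\beta_i)\,tv=\gamma\prod_{i=1}^r(s+\alpha_i)\,v,$$
where $\gamma\neq0$ and no difference $\alpha_i-\beta_k$ is an integer. Then $N$ is irreducible, and $N\cong\cH_\gamma(\alpha_i';\beta_i')$ whenever $\alpha_i'\equiv\alpha_i$ and $\beta_i'\equiv\beta_i$ modulo $\ZZ$.
\end{lema}
\begin{proof}
Let $h$ be the canonical generator of $\cH=\cH_\gamma(\alpha_i';\beta_i')$. Its defining relation is $Q(s)th=P(s)h$, with $P=\gamma\prod(s+\alpha_i')$ and $Q=\prod(s+\beta_i'+1)$. Hence
$$Q(s+m)\,t^{m+1}h=P(s+m)\,t^mh\qquad(m\in\ZZ).$$
Fix $z\in\kk$. One of $P$ and $Q$ has no zero in $z+\ZZ$, and the other has finitely many. So the submodules $\kk[s]_zt^mh$ form a monotone chain with union $\cH_z$, and only finitely many of its steps are strict. Thus $t^mh$ generates $\cH_z$ for infinitely many $m$.

Let $L\subset\cH$ be a nonzero $\cD$-submodule. Some $(\cH/L)_z$ is a proper quotient of a cyclic module, hence torsion, so $g(s)h\in L$ for some polynomial $g\neq0$. Then $g(s+m)t^mh\in L$ for all $m$. For any $z$, we can choose $m$ so that $g(z+m)\neq0$ and $t^mh$ generates $\cH_z$. Hence $L=\cH$. It follows that every nonzero quotient of $\cH$ is irreducible and isomorphic to $\cH$. Taking $\alpha_i'=\alpha_i$ and $\beta_i'=\beta_i-1$, we see that $N$ is irreducible.

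In general, embed $N$ in the $\cD$-module $\kk(s)\otimes_{\kk[s]}N=\kk(s)v$. For $g=(s+\alpha)_m$ we have $g(s+1)/g(s)=(s+\alpha+m)/(s+\alpha)$. Multiplying $v$ by such functions and their inverses, we obtain $v'\neq0$ with $Q(s)tv'=P(s)v'$. The irreducible submodules $\cD v'\cong\cH$ and $N$ of the line $\kk(s)v$ have nonzero intersection, so they are equal.
\end{proof}

\section{Setting up the problem}\label{setting}

We first prove the opening assertion of Theorem~\ref{main}.

\begin{prop}\label{basechange}
The complex $K$ is regular holonomic, and $j^+\bar K\cong\iota^+K$.
\end{prop}
\begin{proof}
The base change of $f|_Z$ along $\iota$ is $\{(x,\lambda):\ell(x)=1,\ f(x)=\lambda^{-d}\}$. The map $(x,\lambda)\mapsto\lambda x$ identifies it with $Y\cap\{\ell\neq0\}$, and the function $\lambda$ with $\ell$. Both claims now follow from fact (a) of \S\ref{conventions}.
\end{proof}

The comparison with the projective family is needed only for Theorem~\ref{projective}. Put $L^i=H^i(p_+\cO_X)^G$.

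\begin{prop}\label{comparison}
For every $i$, the following hold.
\begin{enumerate}[i)]
\item There is a morphism $L^i\ra H^i\bar K$ with constant kernel and cokernel.
\item A finite filtration of $j^+L^i$ with graded pieces $S_k$ extends to a filtration of $L^i$ with graded pieces $j_{!+}S_k$.
\end{enumerate}
\end{prop}
\begin{proof}
i) The open set $U=X\cap\{x_0\cdots x_n\neq0\}$ is the graph of the function $\sum x_k^d/x^w$ on the torus $T/\gm\subset\PP^n$. Consider the homomorphism of $n$-dimensional tori
$$\pi:T/\gm\lra Y,\qquad x\longmapsto(x_0^d/x^w,\ldots,x_n^d/x^w).$$
Here $Y$ is a torus because $\gcd(w_0,\ldots,w_n)=1$. Representing points by vectors with $x^w=1$, we see that $\ker\pi=G$. So $\pi$ is a Galois covering with group $G$, and $(\pi_+\cO_U)^G=\cO_Y$. Since $\ell\circ\pi=p|_U$, we obtain $(H^i(p|_U)_+\cO_U)^G=H^i\bar K$.

The complement of $U$ in $X$ is the product $W=W_0\times\AA^1$, where $W_0\subset\PP^n$ is given by $\sum x_k^d=x_0\cdots x_n=0$. Apply the direct image under $\operatorname{pr}:\PP^n\times\AA^1\ra\AA^1$ to the local cohomology triangle of $\bR\Gamma_X\cO[1]$ along $W$. By (b) and the equality $\bR\Gamma_W\bR\Gamma_X=\bR\Gamma_W$, the result is a triangle
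$$\operatorname{pr}_+\bR\Gamma_W\cO_{\PP^n\times\AA^1}[1]\lra p_+\cO_X\lra(p|_U)_+\cO_U\lra.$$
As $\bR\Gamma_W\cO_{\PP^n\times\AA^1}=\bR\Gamma_{W_0}\cO_{\PP^n}\boxtimes\cO_{\AA^1}$, the first term has constant cohomology. Therefore the restriction map $H^ip_+\cO_X\ra H^i(p|_U)_+\cO_U$ has constant kernel and cokernel. This map is $G$-equivariant, and taking invariants is exact.

ii) The morphism $p$ is proper, and it is smooth along the Fermat fiber $p^{-1}(0)$. By (a), $L^i$ and all its subquotients are $\cO$-coherent near the origin, so no nonzero subquotient is supported there. By (c), each subquotient is the middle extension of its restriction to $\gm$. It now suffices to pull back the given filtration under the injection $L^i\ra j_+j^+L^i$.
\end{proof}

\section{The Beta module and its localizations}\label{beta}

Put $s_i=-x_i\partial_{x_i}$, $\us=(s_0,\ldots,s_n)$, $\sigma=s_0+\ldots+s_n$ and $R=\kk[\us]$. Then $\cD_T=\bigoplus_{a\in\ZZ^{n+1}}Rx^a$, with $x^ag(\us)=g(\us+a)x^a$. The ratios of the translates of the Beta function to the function itself are the rational functions
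$$b_a=\frac{(s_0)_{a_0}\cdots(s_n)_{a_n}}{(\sigma)_{|a|}},\qquad a\in\ZZ^{n+1}.$$
By \eqref{cocycle}, $b_{a+a'}(\us)=b_a(\us)\,b_{a'}(\us+a)$. Hence the field $\kk(\us)$ is a $\cD_T$-module, with $R$ acting by multiplication and
$$x^a\cdot g=g(\us+a)\,b_a.$$
Let $B=\cD_T\cdot1=\sum_aRb_a$ be the submodule generated by $1$.

\begin{prop}\label{tor}
Let $I$ be the kernel of the homomorphism $R\ra\kk[s]$ given by $s_i\mapsto w_is$. It is generated by $n$ independent linear forms $\xi_1,\ldots,\xi_n$. The complex $K$ has no cohomology in positive degrees, and
$$H^{-q}K\cong\Tor_q^R(B,R/I)\qquad(q\geq0)$$
as $\kk[s]$-modules. On $H^0K\cong B/IB$, the operator $t$ acts as $x^w$.
\end{prop}
\begin{proof}
Let $\kappa:Z\hra T$ be the inclusion. By (b), applied to the coordinates $\ell-1,x_1,\ldots,x_n$, the module
$$\kappa_+\cO_Z=\cD_T/\cD_T(\ell-1,\ \partial_{x_1}-\partial_{x_0},\ \ldots,\ \partial_{x_n}-\partial_{x_0})$$
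is irreducible. In $B$ we have
$$x_i\cdot1=s_i/\sigma,\qquad\partial_{x_i}\cdot1=-x_i^{-1}\cdot s_i=-(s_i-1)\,\frac{\sigma-1}{s_i-1}=1-\sigma.$$
So $1$ is killed by $\ell-1$ and by every $\partial_{x_i}-\partial_{x_0}$. Thus $B$ is a nonzero quotient of $\kappa_+\cO_Z$, which gives $B\cong\kappa_+\cO_Z$ and $K\cong f_+B$.

Complete $w$ to a basis $w,v_1,\ldots,v_n$ of $\ZZ^{n+1}$. In the coordinates $t=x^w$ and $\tau_k=x^{v_k}$ on $T$, the map $f$ is the first projection. Put $s=-t\partial_t$ and $\xi_k=-\tau_k\partial_{\tau_k}$. The chain rule gives $s_i=w_is+\sum_kv_{k,i}\,\xi_k$, so $R=\kk[s,\xi_1,\ldots,\xi_n]$ and $I=(\xi_1,\ldots,\xi_n)$. Written in the basis $d\tau_k/\tau_k$, the relative de Rham complex computing $f_+B$ is the Koszul complex of $\xi_1,\ldots,\xi_n$ on $B$. It lies in degrees $-n,\ldots,0$, and $t$ and $s$ act on it termwise. Since the $\xi_k$ form a regular sequence in $R$, it computes $\Tor^R_\bullet(B,R/I)$.
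\end{proof}

Now fix $c\in\kk^{n+1}$. Let $R_c$ be the local ring of $R$ at $c$, with maximal ideal $\fm$, and let $B_c=R_cB\subset\kk(\us)$ be the localization of $B$. Put $y_i=s_i-c_i$ and $y=y_0+\ldots+y_n=\sigma-|c|$. We write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed condition holds or fails, and define
$$\nu_u=y^{[\,|u|\in\ZZ_{\leq0}]}\prod_{i=0}^ny_i^{[u_i\in\ZZ_{>0}]},\qquad u\in c+\ZZ^{n+1}.$$

\begin{prop}\label{local}
For each $a\in\ZZ^{n+1}$, the product $\nu_cb_a$ is $\nu_{c+a}$ times a unit of $R_c$. Multiplication by $\nu_c$ is an isomorphism from $B_c$ onto the ideal
$$J=\begin{cases}R_c&\text{if }c\notin\ZZ^{n+1},\\ \fm&\text{if }c\in\ZZ^{n+1}.\end{cases}$$
\end{prop}
\begin{proof}
The order of $(s)_m$ at a point $z\in\kk$ equals
$$[z+m\in\ZZ_{>0}]-[z\in\ZZ_{>0}]=[z\in\ZZ_{\leq0}]-[z+m\in\ZZ_{\leq0}],$$
because all three quantities vanish for $m=0$ and increase by $[z+m=0]$ when $m$ is replaced by $m+1$. Use the left-hand expression for each factor in the numerator of $b_a$, and the right-hand one for its denominator. This shows that $b_a$ is $\nu_{c+a}/\nu_c$ times a unit. Hence $\nu_cB_c$ is the ideal generated by all the $\nu_u$.

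Suppose that $c_k\notin\ZZ$. Choose $u_i\notin\ZZ_{>0}$ for each $i\neq k$, and then choose $u_k$ so that $|u|\notin\ZZ_{\leq0}$. Since $u_k\notin\ZZ$, we get $\nu_u=1$.

Suppose that $c\in\ZZ^{n+1}$. An integer vector $u$ either has a positive entry or satisfies $|u|\leq0$, so every $\nu_u$ lies in $\fm$. When $u$ is the $i$-th standard basis vector, $\nu_u=y_i$.
\end{proof}

\begin{nota}
Proposition~\ref{local} is a de Rham counterpart of Hattori's theorem \cite{Ha}, by which the complex variety $Z$ has the homotopy type of the $n$-skeleton of $(S^1)^{n+1}$. We do not use that theorem.
\end{nota}

\section{Restriction to a line and proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{basechange}, it remains to compute the cohomology of $K$. Fix $z\in\kk$, and use the notation of Section~\ref{beta} at the point $c=zw$. As the $w_i$ have no common factor, $c\in\ZZ^{n+1}$ if and only if $z\in\ZZ$. We keep writing $I$ for $IR_c$. Then $R_c/I=\kk[s]_z$, and $y$ maps to the uniformizer $d(s-z)$ of this ring, so
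\begin{equation}\label{transversal}
\fm=I+(y).
\end{equation}
Propositions~\ref{tor} and \ref{local} give
$$(H^{-q}K)_z\cong\Tor_q^{R_c}(J,R_c/I),$$
where $J=R_c$ for $z\notin\ZZ$ and $J=\fm$ for $z\in\ZZ$.

\smallskip
\emph{Step 1: negative degrees.} Let $q\geq1$. If $z\notin\ZZ$, then $(H^{-q}K)_z=0$. If $z\in\ZZ$, the sequence $0\ra\fm\ra R_c\ra R_c/\fm\ra0$ gives
$$(H^{-q}K)_z\cong\Tor_{q+1}^{R_c}(R_c/\fm,R_c/I)\cong(R_c/\fm)^{\binom n{q+1}},$$
because the Koszul complex of $\xi_1,\ldots,\xi_n$ on $R_c/\fm$ has zero differentials. By Lemma~\ref{kummer}, $H^{-q}K$ is a direct sum of $\binom n{q+1}$ copies of $\cK_0=\cO_\gm$. This number is zero for $q\geq n$, and otherwise equals $\binom n{i+n-1}$ with $i=-q$.

\smallskip
\emph{Step 2: a submodule in degree zero and its quotient.} Let $M=H^0K=B/IB$, let $\omega\in M$ be the class of $1$, and let $N=\cD\omega$. We claim that $N$ is nonzero and torsion-free, and that
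\begin{equation}\label{quotient}
M/N\cong\cO_\gm^n\oplus\bigoplus_{\alpha\in C}\cK_\alpha.
\end{equation}
Over $\kk[s]$, the module $N$ is generated by the classes $t^m\omega$ of the $b_{mw}$, for $m\in\ZZ$. By Proposition~\ref{local}, $M_z$ is identified with $J/IJ$ in such a way that $N_z$ is generated by the classes of the $\nu_{(z+m)w}$. These polynomials take exactly the values
$$\nu^+=\prod_{i\,:\,w_iz\in\ZZ}y_i\qquad\text{and}\qquad\nu^-=y^{[dz\in\ZZ]}.$$
Indeed, for $z\in\QQ$ we get $\nu^+$ when $z+m>0$ and $\nu^-$ when $z+m\leq0$, while for $z\notin\QQ$ all of them equal $1$. Hence
$$(M/N)_z\cong J\big/\big(IJ+(\nu^+,\nu^-)\big).$$

Suppose that $z\notin\ZZ$. Then $M_z\cong\kk[s]_z$, so $N_z$ is torsion-free. If $\nu^+=1$ or $\nu^-=1$, then $(M/N)_z=0$. Otherwise $(M/N)_z\cong R_c/\fm$, by \eqref{transversal}. The latter case occurs exactly when $dz\in\ZZ$ and some $w_iz\in\ZZ$, that is, when $-z\in C+\ZZ$.

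Suppose that $z\in\ZZ$. Then $\nu^-=y$, and $\nu^+=y_0\cdots y_n\in\fm^2$ since $n\geq1$. By \eqref{transversal} we have $\fm^2=I\fm+y\fm$, and therefore
$$I\fm+(\nu^+,\nu^-)=I\fm+(y)=\fm^2+(y).$$
It follows that $(M/N)_z\cong\fm/(\fm^2+(y))\cong(R_c/\fm)^n$, and that $N_z$ is generated by the class of $y$. The natural map $\fm/I\fm\ra R_c/I=\kk[s]_z$ sends this class to $d(s-z)\neq0$, so $N_z$ is free of rank one.

Thus $N$ is nonzero and torsion-free, and \eqref{quotient} follows from Lemma~\ref{kummer}.

\smallskip
\emph{Step 3: the submodule is $\cH_w$.} In $B$ we have $(\sigma)_d\,b_w=\prod_i(s_i)_{w_i}$. Modulo $IB$ this reads $(ds)_d\,t\omega=\prod_i(w_is)_{w_i}\,\omega$, that is,
$$\prod_{k=0}^{d-1}\Big(s+\frac kd\Big)\,t\omega=\gamma_w\prod_{i=0}^n\prod_{k=0}^{w_i-1}\Big(s+\frac k{w_i}\Big)\,\omega.$$
Since $N$ is torsion-free, we may remove the linear factors common to both sides. All the parameters are rational numbers in $[0,1)$, so two of them are congruent modulo $\ZZ$ only if they are equal. The two remaining lists therefore have no congruent entries, and they agree modulo $\ZZ$ with the lists defining $\cH_w$. By Lemma~\ref{hyp}, $N$ is irreducible and isomorphic to $\cH_w$.

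Let $\cG\subset M$ be the preimage of the summand $\bigoplus_{\alpha\in C}\cK_\alpha$ of \eqref{quotient}. Then $M/\cG\cong\cO_\gm^n$ and $\cG/N\cong\bigoplus_{\alpha\in C}\cK_\alpha$, which are the two exact sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projective}]
Propositions~\ref{basechange} and \ref{comparison} provide morphisms $\varphi^i:j^+L^i\ra\iota^+H^iK$ with constant kernel and cokernel. For $i\neq0$, Theorem~\ref{main} shows that $j^+L^i$ is constant. So is $L^i$, by Proposition~\ref{comparison}.ii and the equality $j_{!+}\cO_\gm=\cO_{\AA^1}$.

Now let $i=0$ and $E=\iota^+\cH_w\subset\iota^+H^0K$. The quotient $(\iota^+H^0K)/E$ is constant, because $\iota^+\cK_\alpha\cong\cK_{-d\alpha}\cong\cO_\gm$ for $\alpha\in C$.

We check that $E$ has no nonzero constant submodule or quotient. Otherwise there would be a nonzero morphism between $E$ and $\cO_\gm$, in one direction or the other. As $\iota$ is finite and \'etale, $\iota_+$ is both left and right adjoint to $\iota^+$. We would thus obtain a nonzero morphism between $\cH_w$ and $\iota_+\cO_\gm\cong\bigoplus_{k=1}^d\cK_{k/d}$. This is impossible, since the former is irreducible and torsion-free, while the latter is torsion.

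In particular, $E$ maps to zero in the cokernel of $\varphi^0$, so it lies in the image of $\varphi^0$. In the filtration
$$0\subset\ker\varphi^0\subset(\varphi^0)^{-1}(E)\subset j^+L^0,$$
the middle graded piece is then $E$, and the two outer ones are constant. Refine the outer ones into copies of $\cO_\gm$ and apply Proposition~\ref{comparison}.ii. We get $L'\subset L''\subset L^0$ with $L'$ and $L^0/L''$ constant and $L''/L'\cong j_{!+}E$. A nonzero constant submodule or quotient of $j_{!+}E$ would restrict to one of $E$, so there is none. Remark~\ref{NC} gives $\NC L^0\cong j_{!+}E$.
\end{proof}

\begin{nota}\label{splitting}
The first sequence of Theorem~\ref{main} always splits, and the second splits only when $C=\emptyset$. Indeed, $\cG_z=N_z$ for $z\in\ZZ$ and $\cG_z=M_z$ otherwise. So $\cG$ is torsion-free and contains no Kummer module, which proves the second claim. For the first, note that the torsion part $M^{\mathrm{tors}}$ of $M$ is a $\cD$-submodule meeting $\cG$ trivially. For $z\in\ZZ$, equation \eqref{transversal} shows that $M_z=\fm/I\fm$ is the sum of $N_z$ and the torsion module $I/I\fm$. Hence $H^0K=\cG\oplus M^{\mathrm{tors}}\cong\cG\oplus\cO_\gm^n$.
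\end{nota}

\end{document}
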